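# Minimax optimal risk set sampling in the Cox model

Claude

*Autonomous unpublished manuscript*

When time dependent covariates in the Cox model are expensive to measure, a cohort study must decide whose covariates to measure, and when. We determine the smallest local asymptotic minimax risk that can be reached with a given number of measurements, over all estimators and all sampling designs, including sequential ones. The result covers the regression parameter and the cumulative baseline hazard, holds at every parameter value, and allows censoring and auxiliary variables known for the whole cohort. Nothing is assumed about the dependence of the covariates over time, or about the smoothness of their distribution in time. The bound is attained by a new risk set design, in which the expected number of controls drawn for a case is inversely proportional to the case's own relative risk. This choice makes the efficient estimating function exactly unbiased.

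We also find the minimax risk under nested case control and counter-matched sampling. When the sampling strata carry all the auxiliary information, the maximum partial likelihood estimator (MPLE) and the Breslow estimator are efficient for these designs at every parameter value. The designs themselves can be improved: away from the null, nested case control sampling is strictly suboptimal, by a factor that can be arbitrarily large.

## 1. Introduction

In many cohort studies the failure and censoring times are known for everyone, while each value of the exposure must be paid for, by assaying a stored specimen or reconstructing a dose for a given date. We call the determination of one subject's covariate at one time a *reading*. Under the Cox model [8], with hazard $\lambda(t)e^{\theta'Z(t)}$, the usual way to spend readings is nested case control sampling [18]. At each failure time it reads the case and $m-1$ controls drawn at random from those at risk. Counter-matching [13] instead draws fixed numbers from strata defined by information available on the whole cohort. In both designs the MPLE maximizes

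$$\prod_{\text{failures}}\frac{w_ie^{\theta'Z_i(t)}}{\sum_{j\in\mathcal R}w_je^{\theta'Z_j(t)}},\tag{1}$$

where $i$ is the case, $\mathcal R$ is the set read at its failure time $t$, and $w_j$ is the number at risk in the stratum of $j$ divided by the number read from it. Its limit distribution was found in [10] and [6].

With complete data the MPLE is efficient [5, 12]. Under sampling it can be improved by exploiting regularity in time. Robins, Rotnitzky and Zhao [15] showed this for time fixed covariates. Chen [7] did so for time dependent covariates whose distribution among those at risk is twice differentiable in time, by pooling the controls of neighboring failures; he left the efficiency of his estimator open. Goldstein and Zhang [11] asked whether the MPLE is efficient when nothing can be borrowed from other failure times. They proved that it is, together with the Breslow estimator, at $\theta=0$ and without censoring, in a model of large independent strata with one failure each, which stands in for a cohort with rapidly varying covariates. Two questions remain. Is the MPLE efficient for the actual design, at any $\theta$? And is that design the best use of the readings?

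We answer both in one framework. The limit distributions of the estimators above depend on the covariate process only through its distribution among those at risk at each single time. We therefore measure risk over shrinking neighborhoods that constrain these distributions, the baseline hazard and $\theta$, and nothing else.

The answer to the first question is yes. Theorem 2.2 shows that the MPLE and the Breslow estimator are locally asymptotically minimax in a single cohort with censoring and time dependent covariates, at every $\theta$, for nested case control sampling and for counter-matching.

The answer to the second is in general no. Our main result, Theorem 2.1, gives the minimax risk over all designs, and a design that attains it. The idea is easiest to see without auxiliary variables. Efficient pooling leads to estimating functions with terms

$$f(Z_i)-\frac1\kappa\sum_{\text{controls }j}e^{\theta'Z_j}f(Z_j).\tag{2}$$

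With a fixed number of controls, (2) is unbiased for all $f$ only if $\kappa$ is matched to the unknown mean relative risk at that instant, and this is why smoothness is needed. Suppose instead that we read the case first, and then draw a number of controls with mean $\kappa e^{-\theta'Z_i}$. Both terms of (2) then have expectation $\sum e^{\theta'Z_j}f(Z_j)/\sum e^{\theta'Z_j}$, the sums running over those at risk, whatever their covariates may be. We call this *inverse risk sampling*. It achieves the variance of pooling while comparing each case only with its own controls. A wrong working value of $\theta$, or a wrong working model for the covariates, can increase the variance but causes no bias.

Several ingredients have earlier sources. The framework of [6] already lets the sample depend on the covariates read, as in quota sampling. Reciprocal intensities appear as weights in point process statistics [16]. Augmented inverse probability weighting is due to [15]. Optimal allocations for two-phase studies, where one measurement reveals everything about a subject, are derived in [17] and the work cited there. Armstrong [3] bounds the information in adaptive experiments through a submodel that equalizes the value of the available observations, and we use the same principle. Lindsay [14] showed that conditional scores are efficient when the nuisance parameter has an unknown mixing distribution, which is the mechanism behind Theorem 2.2.

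Our bounds are worst case bounds over the time dependence of the covariates. If the covariates are known to be constant in time, or if one reading returns a whole history, smaller risks may be possible, and we do not treat those problems. We assume bounded covariates throughout.

The paper is organized as follows. Section 2.1 sets out the model and Section 2.2 states the results. Section 3 defines inverse risk sampling and proves that it attains the bound. Section 4 proves the lower bounds and compares the designs. The Appendix contains the limit theorems and two constructions used in Section 4.

## 2. Information bounds for sampling designs

We first define the model, the designs and the risk, and then state the two bounds and their consequences.

### 2.1. The model and the local risk

Each of $n$ independent and identically distributed subjects carries a process $X(t)$, $0\le t\le\tau$, which is observed without charge, and a covariate process $Z(t)$, which is not. The process $X$ is Euclidean valued and left continuous with right limits. Its first coordinate $Y^\circ(t)\in\{0,1\}$ indicates that the subject is under observation, and the others may hold confounders and surrogates for exposure. The process $Z$ is jointly measurable, with values in a fixed compact subset of $\mathbb R^d$. The joint law of $(X,Z)$ is arbitrary, so some coordinates of $Z$ may be functions of $X$. Given $(X,Z)$, the failure time $T$ has hazard

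$$Y^\circ(t)\lambda(t)e^{\theta'Z(t)}.$$

Put $\Lambda(t)=\int_0^t\lambda$, $Y(t)=Y^\circ(t)1\{T\ge t\}$ and $\bar Y(t)=\sum_jY_j(t)$. Let $A(t)=X(\cdot\wedge t)$ be the free record up to time $t$. The *phase one data* consist of $T\wedge\tau$, $1\{T\le\tau\}$ and $A(T\wedge\tau)$ for every subject.

We write $P$ for the law of a subject together with its parameters $(\theta,\lambda)$, and define

$$\mu_t(da,dz)=P(Y(t)=1,A(t)\in da,Z(t)\in dz),\qquad \nu(dt,da,dz)=\mu_t(da,dz)\,d\Lambda(t).$$

Let $r=e^{\theta'z}$, let $y(t)$ be the total mass of $\mu_t$, and let $\bar z(t)=E[Z(t)\mid Y(t)=1]$. The probability of failure is $F=\int r\,d\nu$. Fix a jointly measurable version $H(dz\mid t,a)$ of the conditional law of $z$ given $a$ under $\mu_t$. For a function $f(t,a,z)$ set

$$\mathsf Ef=\int f\,H(dz\mid t,a),\qquad M=\mathsf Er,\qquad \bar f=\frac{\mathsf E(rf)}M,\qquad \mathsf Vf=\frac{\mathsf E[r(f-\bar f)^2]}M.$$

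Thus $\mathsf Ef$ is a conditional mean among those at risk, while $\bar f$ and $\mathsf Vf$ are the conditional mean and variance among cases. The symbols $\bar Y$, $\bar z$ and, below, $\bar Z$ have their own definitions.

The model $\mathcal P$ consists of all $P$ for which $\lambda$, $1/\lambda$ and $1/y$ are bounded and $\Sigma=\int(z-\bar z)^{\otimes2}d\nu$ is nonsingular. Let $\mathcal P_K$ be the subset on which $|\theta|,\lambda,1/\lambda,1/y$ and $\|\Sigma^{-1}\|$ are at most $K$. For $P_0\in\mathcal P$, let $\mathcal N_\varepsilon$ be the set of $P\in\mathcal P$ with

$$|\theta-\theta_0|+\sup_t|\lambda(t)-\lambda_0(t)|+\sup_t\|\mu_t-\mu_{0,t}\|_{\rm TV}\le\varepsilon.\tag{3}$$

We write $P_n\to P_0$ when the left side of (3) tends to zero. The parameter to be estimated is

$$\psi(P)=\ell'\theta+\int_0^\tau c(t)\,d\Lambda(t),$$

where $\ell\in\mathbb R^d$ and the bounded function $c$ are given and are not both null. This includes each coordinate of $\theta$ and each value of $\Lambda$.

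A *design* makes readings $Z_j(t)$ one at a time. It chooses each pair $(j,t)$, and when to stop, from the phase one data, the earlier readings and independent randomization. The times need not be failure times. A *procedure* is a design together with an estimator $\hat\psi_n$. The *cost* at $P_0$ of a sequence of procedures is

$$\lim_{\varepsilon\downarrow0}\limsup_n\sup_{P\in\mathcal N_\varepsilon}n^{-1}E_P(\text{number of readings}),$$

and its local risk, with the loss truncated at $L$, is

$$R_n(L,\varepsilon)=\sup_{P\in\mathcal N_\varepsilon}E_P\big[L\wedge n(\hat\psi_n-\psi(P))^2\big].$$

We say that the sequence has *risk at least $V$* at $P_0$ if

$$\lim_{L\to\infty}\liminf_nR_n(L,\varepsilon)\ge V\quad\text{for every }\varepsilon>0,$$

and *risk at most $V$* if

$$\lim_{\varepsilon\downarrow0}\limsup_nR_n(L,\varepsilon)\le V\quad\text{for every }L.$$

To prove the latter it suffices to bound the limiting truncated risk along every sequence $P_n\to P_0$.

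### 2.2. Main results

All quantities in this section are evaluated at $P_0$. An *allocation* is a pair of measurable functions $\pi(t,a)\le1$ and $\kappa(t,a)$, both bounded and bounded away from zero. It describes a study in which a case is read with probability $\pi$, and a subject at risk is read as a control at rate $\kappa\,d\Lambda$. Its cost is

$$C(\pi,\kappa)=\int(\pi r+\kappa)\,d\nu.$$

Let $\mathcal F$ be the set of $f\in L^2(\nu)$ satisfying

$$\int rfz\,d\nu=\ell\qquad\text{and}\qquad\int rf\,d\mu_t=c(t)\quad\text{for almost all }t.\tag{4}$$

Define

$$V(f,\pi,\kappa)=\int\Big\{r\bar f^{\,2}+\frac{r(f-\bar f)^2}{\pi}+\frac{(rf-\mathsf E(rf))^2}{\kappa}\Big\}\,d\nu,\tag{5}$$

$$V(\pi,\kappa)=\inf_{f\in\mathcal F}V(f,\pi,\kappa),\qquad V_*(b)=\inf\{V(\pi,\kappa):C(\pi,\kappa)\le b\}.$$

The three terms of (5) come from the phase one data, the sampling of cases and the sampling of controls.

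**Theorem 2.1.** *Let $b>0$.*

(i) *At every $P_0\in\mathcal P$, every sequence of procedures with cost at most $b$ has risk at least $V_*(b)$.*

(ii) *There is a single sequence of procedures, based on inverse risk sampling, that has risk at most $V_*(b)$ at every $P_0\in\mathcal P$. It reads covariates only at failure times, and never makes more than $bn$ readings.*

We turn to the classical designs. Let those at risk be divided into finitely many strata $l=l(t,A(t))$, and let $y_l(t)$ be the probability of being at risk in stratum $l$. Fix integers $m_l\ge1$ with $m=\sum m_l\ge2$. At each failure, the design reads the case and simple random samples from those at risk, so as to have $m_l$ subjects from stratum $l$ in all. If a stratum is too small it is read in full, and the failure is left out of the estimators. With one stratum this is nested case control sampling, and with several it is counter-matching. The cost is $mF$. With $\hat\theta$ the maximizer of (1), the MPLE and the Breslow estimator give

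$$\hat\psi_{\rm PL}=\ell'\hat\theta+\sum_{\text{failures}}\frac{c(t)}{\sum_{j\in\mathcal R}w_je^{\hat\theta'Z_j(t)}}.$$

Take $m$ labels $l_1,\dots,l_m$, of which $m_l$ equal $l$. Under $E_t$, let $Z_1,\dots,Z_m$ be independent, with $Z_j$ distributed as $Z(t)$ among those at risk in stratum $l_j$. Put

$$S=\sum_j\frac{y_{l_j}(t)}{m_{l_j}}e^{\theta'Z_j},\qquad p_j=\frac{y_{l_j}(t)e^{\theta'Z_j}}{m_{l_j}S},\qquad\bar Z=\sum_jp_jZ_j,$$

$$I=\int E_t\Big[S\sum_jp_j(Z_j-\bar Z)^{\otimes2}\Big]d\Lambda,\qquad B=\int c\,E_t[\bar Z]\,d\Lambda,$$

and

$$V_{\rm PL}=(\ell-B)'I^{-1}(\ell-B)+\int c^2E_t[1/S]\,d\Lambda.\tag{6}$$

**Theorem 2.2.** *Suppose that under $P_0\in\mathcal P$ the functions $y_l$ are bounded away from zero, and $H(\cdot\mid t,a)$ depends on $a$ only through the stratum. Under the design just described, every sequence of estimators has risk at least $V_{\rm PL}$ at $P_0$, and $\hat\psi_{\rm PL}$ has risk at most $V_{\rm PL}$.*

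The competing estimators may use all follow-up times and the identities of all sampled subjects. We say that there are *no auxiliary variables* if $A(t)$ is constant on $\{Y(t)=1\}$ for each $t$, as when $X$ records only right censoring. The hypotheses of Theorem 2.2 then hold automatically for nested case control sampling.

At the null the optimal risk has a closed form.

**Corollary 2.1.** *Let $d=1$, $\psi=\theta$ and $\theta_0=0$, and put $\sigma^2(t,a)=\mathsf E(z-\mathsf Ez)^2$. Then*

$$\frac1{V_*(b)}=\int(\mathsf Ez-\bar z)^2d\nu+\inf_{\gamma>0}\Big\{\gamma b+\int\sigma(\sigma-2\sqrt\gamma)_+\,d\nu\Big\}.\tag{7}$$

If $\sigma$ is constant and $b=mF$, the infimum in (7) is $F\sigma^2(m-1)/m$. Without auxiliary variables this equals $I$. In that case the information found in [11] cannot be exceeded by any design of the same cost.

For a second example, take two strata with constant proportions $p$ and $1-p$, a constant difference $\Delta$ between their means, and constant $\sigma>0$. Counter-matching with $m_1=m_2=1$ has $I=Fp(1-p)(\Delta^2+2\sigma^2)$, while $1/V_*(2F)=F\{p(1-p)\Delta^2+\sigma^2/2\}$. It is therefore optimal only when $p=1/2$.

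**Corollary 2.2.** *Suppose there are no auxiliary variables, $\psi=\ell'\theta$, and $\theta_0'Z(t)$ is nondegenerate among those at risk for almost all $t$. Then for nested case control sampling with any $m\ge2$,*

$$V_*(mF)\le V(1,(m-1)M)<V_{\rm PL}.$$

*If $m=2$ and $Z(t)\in\{0,1\}$ has prevalence $1/(1+e^{\theta_0/2})$ among those at risk at all times, then $V_{\rm PL}=\cosh(\theta_0/2)\,V(1,M)$.*

The last factor is $1.25$ at relative risk $4$ and $1.74$ at relative risk $10$, and it is unbounded. The quantity $V(1,(m-1)M)$ is the asymptotic variance of Chen's estimator under his smoothness conditions [7]. Theorem 2.2 shows that under the classical design no estimator achieves this variance uniformly over the neighborhoods (3). Theorem 2.1 shows that a change of design does.

Part (ii) of Theorem 2.1 is proved in Section 3, and part (i) in Section 4.2. The lower bound of Theorem 2.2 is proved in Section 4.3, and its upper bound is Lemma A.2. The corollaries are proved in Section 4.4.

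## 3. Inverse risk sampling: properties

We use the filtration that contains all paths $(X_j,Z_j)$ at time zero and records failures and sampling as they occur. A subscript $j$ on a function denotes evaluation at $(t,A_j(t),Z_j(t))$. If a random quantity $G$ is generated at each failure, write

$$\langle G\rangle_t=\frac1n\sum_iY_i(t)\,r_i\,E(G\mid\text{the past, and }i\text{ fails at }t).$$

The sum of $G$ over failures has compensator $n\int\langle G\rangle_t\,d\Lambda$.

### 3.1. The design and its estimating function

A *specification* $s$ consists of an allocation $(\pi,\kappa)$, a working value $\tilde\theta$, bounded measurable functions $f(t,a,z)$, $f^1(t,a)$ and $f^0(t,a)$, and a fraction $\eta\in(0,1)$. Ideally $\tilde\theta=\theta$, $f\in\mathcal F$, $f^1=\bar f$ and $f^0=\mathsf E(rf)$, but none of this is assumed.

When subject $i$ fails at time $t$, draw $R\in\{0,1\}$ with $P(R=1)=\pi_i$. If $R=0$, read nothing and set all $K_j=0$. If $R=1$, read $Z_i(t)$. Then, independently for each $j$ at risk, including $i$, draw

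$$K_j\sim\text{Poisson}\Big(\frac{e^{-\tilde\theta'Z_i(t)}\,\kappa_j}{\pi_i\bar Y(t)}\Big),\tag{8}$$

and read $Z_j(t)$ if $K_j\ge1$. The expected number of draws per failure is bounded. The contribution of this failure to the estimating function is

$$\begin{aligned}G(\vartheta)={}&f^1_i+\frac R{\pi_i}\Big\{f_i-f_i^1-e^{-\vartheta'Z_i}\frac{\sum_jY_jf_j^0-nc(t)}{\bar Y}\Big\}\\&-e^{(\tilde\theta-\vartheta)'Z_i}\sum_j\frac{K_j}{\kappa_j}\big(e^{\vartheta'Z_j}f_j-f_j^0\big),\end{aligned}\tag{9}$$

which involves only the phase one data and the values read. Let $U_n(\vartheta)$ be the sum of (9) over failures.

**Lemma 3.1.** *For every $P$, every $n$ and every specification, $\langle G(\theta)\rangle_t=c(t)1\{\bar Y(t)>0\}$. In particular, when $c=0$, $U_n(\theta)$ is the terminal value of a mean zero martingale.*

**Proof.** Averaging over $R$ and (8), the functions $f^1$, $f^0$, $\pi$, $\kappa$ and the value $\tilde\theta$ cancel, leaving

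$$E(G(\vartheta)\mid\text{past},t,i)=f_i-e^{-\vartheta'Z_i}\frac{\sum_jY_je^{\vartheta'Z_j}f_j-nc(t)}{\bar Y}.\tag{10}$$

Set $\vartheta=\theta$, multiply by $Y_ie^{\theta'Z_i}$ and sum over $i$. The result is $nc(t)$. $\square$

### 3.2. The limit distribution

The procedure associated with $s$ is as follows. On the first $\lfloor\eta n\rfloor$ subjects, use nested case control sampling with $m=2$, and let $\check\theta$ be the MPLE. Treat the other $n'$ subjects as a separate cohort, apply (8) to it, and set

$$\hat\psi_s=\ell'\check\theta+U_{n'}(\check\theta)/n'.$$

To describe its behavior under $P$, put

$$\Delta(t)=\frac{\int rf\,d\mu_t-c(t)}{y(t)},\qquad\omega_\pm(t)=\frac{\int e^{\pm(\tilde\theta-\theta)'z}d\mu_t}{y(t)},\qquad D=\int(rf-\Delta)z\,d\nu,$$

$$\Omega=\int\Big\{r\Big(f-\frac\Delta r\Big)^2+r\Big(\frac1\pi-1\Big)\Big(f-f^1-\frac\Delta r\Big)^2+\omega_+\frac{(rf-f^0)^2}\kappa\Big\}d\nu.$$

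With $I_2$ denoting the matrix $I$ for one stratum and $m=2$, let

$$V_s=\frac\Omega{1-\eta}+\frac{(\ell-D)'I_2^{-1}(\ell-D)}\eta,\qquad C_s=(1-\eta)\int(\pi r+\omega_-\kappa)\,d\nu+2\eta F.\tag{11}$$

**Lemma 3.2.** *Fix $s$ and $K$. Uniformly over $P\in\mathcal P_K$:*

(a) *the bounded Lipschitz distance between the law of $\sqrt n(\hat\psi_s-\psi(P))$ and $N(0,V_s(P))$ tends to zero;*

(b) *the number of draws divided by $n$, denoted $\hat C_s$, is consistent for $C_s(P)$, and there is a consistent estimator $\hat V_s$ of $V_s(P)$.*

*Moreover, $V_s(P)$ and $C_s(P)$ are continuous in the sense of (3).*

Here the draws are counted as two per failure in the first group and $R+\sum K_j$ per failure in the second. Their number is at least the number of readings.

**Proof.** Take any sequence $P_n\in\mathcal P_K$, and apply Lemma A.1 in the second group. At the good times defined in Section A.1, $G(\vartheta)$ and its first two derivatives are bounded by a constant times $1+\sum K_j$ for $|\vartheta-\theta|\le1$. This variable has bounded moments of every order.

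Let $\Delta_n(t)=(\sum_jY_jr_jf_j-n'c)/\bar Y$. Given the case and $R$, the mean of $G(\theta)$ is

$$f_i^1+\frac R{\pi_i}\Big(f_i-f_i^1-\frac{\Delta_n}{r_i}\Big),$$

and by (8) its variance is

$$\frac{R\,e^{(\tilde\theta-2\theta)'Z_i}}{\pi_i\bar Y}\sum_jY_j\frac{(r_jf_j-f_j^0)^2}{\kappa_j}.$$

Hence $\langle G(\theta)^2\rangle_t$ is a smooth function of finitely many averages of bounded, independent and identically distributed variables. Replacing these averages by their means has an $L^1$ error tending to zero uniformly in $t$, and turns $\int\langle G(\theta)^2\rangle_td\Lambda$ into $\Omega$. By Lemmas 3.1 and A.1,

$$\sqrt{n'}\Big(U_{n'}(\theta)/n'-\int c\,d\Lambda\Big)$$

is asymptotically $N(0,\Omega)$.

Differentiating (10) gives

$$\langle\nabla G(\theta)\rangle_t=\frac1{n'}\sum_jY_j(\Delta_n-r_jf_j)Z_j,$$

so $\nabla U_{n'}(\theta)/n'=-D+o_P(1)$. By Lemma A.2, $\sqrt n(\check\theta-\theta)$ is asymptotically $N(0,I_2^{-1}/\eta)$, and it is independent of $U_{n'}(\theta)$. Taylor's formula now yields

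$$\hat\psi_s-\psi=\Big(U_{n'}(\theta)/n'-\int c\,d\Lambda\Big)+(\ell-D)'(\check\theta-\theta)+o_P(n^{-1/2}),$$

which proves (a).

For (b), the same argument applied to $\langle R+\sum K_j\rangle_t$ gives the limit $C_s$. To obtain $\hat V_s$, replace $\Omega$, $D$ and $I_2$ in (11) by $\sum G(\check\theta)^2/n'$, $-\nabla U_{n'}(\check\theta)/n'$ and the normalized observed information. Continuity follows because all integrands are bounded and $y$ is bounded away from zero. $\square$

In practice a specification could come from a working model or an earlier study, and Lemma 3.2 remains valid when it is wrong. For given $f$, pointwise minimization of (5) with a multiplier $\gamma$ for the cost suggests the Neyman allocation

$$\pi=1\wedge\sqrt{\mathsf Vf/\gamma},\qquad\kappa=\sqrt{\mathsf E(rf-\mathsf E(rf))^2/\gamma}.$$

The selection rule in the next proof is an asymptotic device that removes the need for such a model.

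### 3.3. Attaining the bound

**Proof of Theorem 2.1(ii).** The paths $a$ range over a standard Borel space. Let $s_1,s_2,\dots$ list the specifications in which $\tilde\theta$ and $\eta$ are rational and the five functions are rational valued simple functions over fixed countable generating algebras. We claim that for every $P_0$,

$$\inf\{V_{s_k}(P_0):C_{s_k}(P_0)<b\}\le V_*(b).\tag{12}$$

Take $f\in\mathcal F$ and an allocation of cost at most $b$. Multiplying the allocation by a constant just below one makes the cost less than $b$, and changes (5) arbitrarily little. With $\tilde\theta=\theta_0$, $f^1=\bar f$ and $f^0=\mathsf E(rf)$, we have $\Delta=0$, $\omega_\pm=1$, $D=\ell$ and $\Omega=V(f,\pi,\kappa)$. Thus, as $\eta\downarrow0$, the two expressions in (11) tend to $V(f,\pi,\kappa)$ and $C(\pi,\kappa)$. For fixed $\eta$ they are continuous under convergence of $\tilde\theta$ and $L^2(\nu)$ convergence of the five functions, provided $\pi$ and $\kappa$ stay between fixed positive constants. Approximating by listed specifications proves (12).

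By Lemma 3.2 we can let $K=K_n\to\infty$ so slowly that the following hold uniformly over $\mathcal P_K$.

1. If each of $s_1,\dots,s_K$ is run on its own subcohort of size $\lfloor\sqrt n\rfloor$, then with probability at least $1-1/K$ all $\hat V_{s_k}$ and $\hat C_{s_k}$ are within $1/K$ of their targets, and these runs use at most $n/K$ readings in all.
2. If any $s_k$ with $k\le K$ is run on the remaining subjects, then the law of $\sqrt n(\hat\psi_{s_k}-\psi)$ is within $1/K$ of $N(0,V_{s_k})$ in bounded Lipschitz distance. With probability at least $1-1/K$, this run uses at most $n(C_{s_k}+1/K)$ readings.

Make the trial runs. Choose $\hat k\le K$ to minimize $\hat V_{s_k}$ subject to $\hat C_{s_k}\le b-3/K$, and run $s_{\hat k}$ on the remaining subjects. If no index is eligible, or if a reading would exceed the budget $bn$, stop and report zero.

Let $P_n\to P_0$, so that $P_n\in\mathcal P_{K_n}$ for large $n$. Any fixed $s_k$ with $C_{s_k}(P_0)<b$ is eligible with probability tending to one. Hence (12) gives $V_{s_{\hat k}}(P_n)\le V_*(b)+o_P(1)$. By statements 1 and 2, the probability of stopping early tends to zero. Finally, $\hat k$ is independent of the remaining subjects and $x\mapsto L\wedge x^2$ is bounded and Lipschitz, so the limiting truncated risk is at most $V_*(b)$. $\square$

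## 4. Lower bound calculations

Throughout this section, $\theta,\lambda,\nu$ and the quantities derived from them refer to $P_0$.

### 4.1. A direction that is least favorable for all designs

Let $\mathcal T$ be the Hilbert space of triples $\zeta=(h,\alpha,\beta)$, with $h\in\mathbb R^d$, $\alpha\in L^2(\Lambda)$, $\beta\in L^2(\nu)$ and $\mathsf E\beta=0$. These represent perturbations of $\theta$, $\log\lambda$ and $\log H$. Put

$$g=h'z+\alpha+\beta,\qquad\dot\psi(\zeta)=\ell'h+\int c\alpha\,d\Lambda,$$

$$Q(\zeta;\pi,\kappa)=\int\{r\bar g^2+\pi r(g-\bar g)^2+\kappa\beta^2\}\,d\nu.$$

**Lemma 4.1.** (a) *For each allocation, $1/V(\pi,\kappa)=\min\{Q(\zeta;\pi,\kappa):\dot\psi(\zeta)=1\}$.*

(b) *For each $\epsilon>0$ there are $\gamma\ge0$ and a bounded $\zeta$, with $\dot\psi(\zeta)=1$ and $\mathsf E\beta^2\le\gamma$ everywhere, such that*

$$\gamma b+\int r\{\bar g^2+(\mathsf Vg-\gamma)_+\}\,d\nu\le\frac1{V_*(b)}+\epsilon.\tag{13}$$

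**Proof.** The form $Q$ dominates a multiple of $\int(g^2+\beta^2)d\nu$, and

$$\int(h'z+\alpha)^2d\nu=h'\Sigma h+\int(h'\bar z+\alpha)^2d\nu.$$

Hence $Q$ is coercive on $\mathcal T$, and the minimum in (a) is attained and positive. For $f\in\mathcal F$ and $\dot\psi(\zeta)=1$, conditions (4) give

$$1=\int rf(g-\beta)\,d\nu=\int\{r\bar f\bar g+r(f-\bar f)(g-\bar g)-(rf-\mathsf E(rf))\beta\}\,d\nu.$$

By the Cauchy–Schwarz inequality, $V(f,\pi,\kappa)\,Q(\zeta;\pi,\kappa)\ge1$.

Now let $\zeta$ be the minimizer, with value $Q$, and set $f^*=\bar g+\pi(g-\bar g)$. Stationarity says that

$$\int(rf^*g_1+\kappa\beta\beta_1)\,d\nu=Q\,\dot\psi(\zeta_1)\qquad\text{for all }\zeta_1=(h_1,\alpha_1,\beta_1)\in\mathcal T,$$

where $g_1=h_1'z+\alpha_1+\beta_1$. Varying $(h_1,\alpha_1)$ and then $\beta_1$ shows that

$$f^*/Q\in\mathcal F\qquad\text{and}\qquad\kappa\beta=-(rf^*-\mathsf E(rf^*)).\tag{14}$$

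Substitution in (5) gives $V(f^*/Q,\pi,\kappa)=1/Q$, which proves (a).

For (b) we use the lopsided minimax theorem [4, Chapter 6, Section 2]. It states that $\min_x\sup_y\mathcal L=\sup_y\inf_x\mathcal L$ on a product of convex sets if $\mathcal L$ is concave in $y$, is convex and lower semicontinuous in $x$, and has compact sublevel sets in $x$ for at least one $y$. Take $x=(\zeta,\gamma)$ with $\dot\psi(\zeta)=1$ and $\gamma\ge0$, in the weak topology. Take $y=(\pi,\kappa)$ to range over all allocations, and let

$$\begin{aligned}\mathcal L&=Q(\zeta;\pi,\kappa)+\gamma(b-C(\pi,\kappa))\\&=\gamma b+\int\{r\bar g^2+\pi r(\mathsf Vg-\gamma)+\kappa(\mathsf E\beta^2-\gamma)\}\,d\nu.\end{aligned}$$

The compactness condition holds at any allocation of cost less than $b$, by coercivity. By (a), $\inf_x\mathcal L$ equals $1/V(\pi,\kappa)$ if $C(\pi,\kappa)\le b$, and $-\infty$ otherwise. So there is $(\zeta,\gamma)$ with $\sup_y\mathcal L=1/V_*(b)$. This value is finite, since for any fixed bounded $\zeta$ the form $Q$ is bounded on allocations of cost at most $b$. As $\kappa$ may be arbitrarily large, $\mathsf E\beta^2\le\gamma$ almost everywhere. The supremum is then the left side of (13).

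Finally, truncate $\alpha$, truncate and recenter $\beta$, and set $\beta=0$ on the exceptional null set. These operations do not increase $\mathsf E\beta^2$, and the truncations converge in $L^2$. Dividing $\zeta$ by $\dot\psi(\zeta)$ and $\gamma$ by its square restores the normalization, with an arbitrarily small change in (13). $\square$

The next lemma converts information bounds into risk bounds.

**Lemma 4.2.** *Fix $\varepsilon$, $u_0$ and $J$. Suppose that for all large $n$ and each $|u|\le u_0/\sqrt n$, the cohort law is drawn from a prior on those $P\in\mathcal N_\varepsilon$ with $\psi(P)=\psi(P_0)+u$. Suppose the resulting law of the data is, uniformly in $u$, within $o(1)$ in total variation of a marginal of a family whose log likelihood has a bounded continuous derivative in $u$ and whose Fisher information is at most $n(J+o(1))$. Then*

$$\liminf_nR_n(4u_0^2,\varepsilon)\ge1/(J+10/u_0^2).$$

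**Proof.** Let $\hat u$ be the point of $[-u_0/\sqrt n,u_0/\sqrt n]$ nearest to $\hat\psi_n-\psi(P_0)$. Then $n(\hat u-u)^2\le4u_0^2\wedge n(\hat\psi_n-\psi)^2$. This loss is bounded, so we may pass to the approximating family. The van Trees inequality [9] bounds the Bayes quadratic risk below by the reciprocal of the average Fisher information plus the information of the prior. The squared cosine prior on this interval has information less than $10n/u_0^2$. $\square$

Both lower bounds use the following construction. Divide $[0,\tau]$ into cells $\mathcal I_k$ of length $\delta=\tau2^{-n}$. Let $q(t,a,\cdot)$ be a jointly measurable map taking the uniform law on $[0,1]$ to $H(\cdot\mid t,a)$. By Lemma A.3 there is a law $\mathsf Q$ for the path $X$ which, when combined with the failure hazard $Y^\circ(t)\lambda(t)M(t,A(t))$, reproduces the $a$-marginal of every $\mu_t$. Below, $|u|\le u_0/\sqrt n$ and all error terms are uniform in $u$.

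### 4.2. Arbitrary designs

**Proof of Theorem 2.1(i).** Take $\zeta$ and $\gamma$ from Lemma 4.1(b), and set

$$\beta_k(X,v)=\frac1\delta\int_{\mathcal I_k}\beta\big(t,A(t),q(t,A(t),v)\big)\,dt,\qquad v\in[0,1].$$

Then $\int\beta_k\,dv=0$, and $\int\beta_k^2\,dv\le\gamma$ by Jensen's inequality. Define $P_u$ as follows. The path $X$ has law $\mathsf Q$. Given $X$, the variables $W_k$ are independent with densities $1+u\beta_k(X,\cdot)$, and

$$Z(t)=q(t,A(t),W_k),\qquad t\in\mathcal I_k.$$

The parameters are $\theta+uh$ and $\lambda(1+u\alpha)$, so that $\psi(P_u)=\psi(P_0)+u$.

Given $X$, a subject alive at the start of cell $k$ survives it with probability

$$\exp\Big\{-\int_{\mathcal I_k}Y^\circ\lambda M\,dt+O(\delta^2+\delta|u|)\Big\}.$$

Given $X$ and survival to $t\in\mathcal I_k$, the density of $W_k$ is $1+o(1)$. With Lemma A.3, this shows that $P_u\to P_0$. In particular, the expected number of readings is at most $n(b+o(1))$.

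We give the statistician more information: every path $X_j$ is revealed in full, and a reading of subject $j$ in cell $k$ reveals $W_{jk}$. Given $X$, the joint density of the follow-up outcome and the $W_k$ is a product over cells. The factor for cell $k$ is the product of $1+u\beta_k$, the survival probability over $\mathcal I_k\cap[0,T]$, and, if $T\in\mathcal I_k$, the hazard at $T$. Thus the $W_k$ remain independent given the phase one data.

If $T\notin\mathcal I_k$, the conditional density of $W_k$ is $1+o(1)$, and the logarithmic derivative of its factor is $\beta_k+o(1)$. Its conditional Fisher information is therefore at most $\gamma+o(1)$.

If $T=t\in\mathcal I_k$, the conditional density is $(1+o(1))e^{\theta'q(t,A(t),v)}/M$, and the logarithmic derivative is $g_n+o(1)$, where

$$g_n(t,X,v)=h'q(t,A(t),v)+\alpha(t)+\beta_k(X,v).$$

Write $\bar g_n$ and $\mathsf Vg_n$ for the mean and variance of $g_n$ under the density $e^{\theta'q}/M$. The conditional information in $W_k$ is $\mathsf Vg_n+o(1)$.

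The phase one score of a subject is a sum of martingale differences over cells. A cell survived contributes $O(\delta)$, and the cell of failure contributes $\bar g_n+o(1)$. So the phase one information per subject is $E[\bar g_n^2;T\le\tau]+o(1)$.

The rules by which the design chooses its readings do not involve $u$. The likelihood of the whole record is therefore the phase one likelihood times the conditional densities of the variables revealed. Its score is a sum of martingale differences, one for each newly revealed variable, and their conditional informations add. Each reading contributes at most $\gamma+o(1)$, apart from an excess of at most $(\mathsf Vg_n-\gamma)_+$ that can be collected once for each case. The total information is consequently at most

$$n\big\{\gamma b+E[\bar g_n^2+(\mathsf Vg_n-\gamma)_+;T\le\tau]+o(1)\big\}.\tag{15}$$

By Lebesgue's differentiation theorem, for each $(X,v)$ and almost all $t$, $g_n(t,X,v)$ converges boundedly to $g(t,A(t),q(t,A(t),v))$. On $\{T\le\tau\}$, the density of $(T,X)$ with respect to $dt\times\mathsf Q$ is

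$$(1+o(1))\,Y^\circ\lambda M\exp\Big(-\int_0^tY^\circ\lambda M\Big).$$

By Lemma A.3, the corresponding limit law of $(T,A(T))$ is the $(t,a)$-marginal of $r\,d\nu$. Hence the braces in (15) converge to the left side of (13). Apply Lemma 4.2, and let $u_0\to\infty$ and $\epsilon\to0$. $\square$

### 4.3. The classical designs

Here we let the covariate distribution change at random from cell to cell. Perturbing the law of these changes produces every score that is symmetric within strata.

**Proof of the lower bound in Theorem 2.2.** By hypothesis we may write $q=q(t,l,v)$. Represent $Z_j=q(t,l_j,v_j)$, so that $E_t$ is integration over $v\in[0,1]^m$. Call $\phi(t,v)$ *symmetric* if it is invariant under permutations of the coordinates within each stratum. For such $\phi$ and $h\in\mathbb R^d$, define

$$\dot\psi=\ell'h+\int c\,E_t\phi\,d\Lambda,$$

$$\begin{aligned}Q_{\rm PL}(h,\phi)&=\int E_t\Big[S\sum_jp_j(h'Z_j+\phi)^2\Big]d\Lambda\\&=h'Ih+\int E_t[S(h'\bar Z+\phi)^2]\,d\Lambda.\end{aligned}\tag{16}$$

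The choice

$$h=I^{-1}(\ell-B)/V_{\rm PL},\qquad\phi=c/(V_{\rm PL}S)-h'\bar Z$$

gives $\dot\psi=1$ and $Q_{\rm PL}=1/V_{\rm PL}$. Fix $\epsilon,\varepsilon'>0$. By Lemma A.4 and a rescaling, we can arrange that $\dot\psi=1$ and $Q_{\rm PL}\le1/V_{\rm PL}+\epsilon$ with

$$\phi(t,v)=\sum_{\xi=1}^N\alpha_\xi(t)\Pi_\xi(v),\qquad\Pi_\xi(v)=\prod_{j=1}^m\varrho_\xi(l_j,v_j).$$

Here the $\alpha_\xi$ are dyadic step functions, constant on cells for large $n$, and the $\varrho_\xi(l,\cdot)$ are probability densities uniformly within $\varepsilon'$ of one. Put $\alpha=\sum\alpha_\xi=E_t\phi$ and $\varrho_0=\Pi_0=1$.

Give the cells independent labels $\xi_k\in\{0,\dots,N\}$, where each $\xi\ge1$ has probability

$$P_u(\xi)=n^{-1/4}+u\alpha_\xi(t),\qquad t\in\mathcal I_k.$$

The labels determine a cohort law as follows. The path $X$ has law $\mathsf Q$. Independently of $X$ and of each other, the variables $W_{kl}$ have densities $\varrho_{\xi_k}(l,\cdot)$. A subject in stratum $l$ at time $t\in\mathcal I_k$ has $Z(t)=q(t,l,W_{kl})$. The parameters are $\theta+uh$ and $\lambda(1+u\alpha)$.

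For every label sequence, $\psi=\psi(P_0)+u$. The survival calculation of Section 4.2 shows that the distance (3) is $O(\varepsilon')+o(1)$. All these laws therefore lie in $\mathcal N_\varepsilon$ when $\varepsilon'$ is small and $n$ is large.

Modify the experiment by suppressing all further failures in a cell once one has occurred. The two experiments can be coupled to agree unless some cell contains two failures, an event of probability $O(n^2\delta)=o(1)$. Reveal all paths $X_j$, and the value of $W$ behind each reading. The labels and variables $W$ of a cell are independent of earlier cells, so the score is a sum of martingale differences over cells.

The probability of no failure in a cell is $1-O(n\delta)$, with $u$-derivative $O(n\delta)$. Such cells contribute $O(n^2\delta)=o(1)$ to the information in total.

Otherwise we observe a time $t$, a case $i$, a sampled set and its values $v$. Up to factors free of $u$, the density of this outcome is

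$$(1+u\alpha(t))\,e^{(\theta+uh)'Z_i}\sum_{\xi=0}^NP_u(\xi)\,\Pi_\xi(v)\,\chi_\xi,\tag{17}$$

where $\chi_\xi$ is the probability, given the label and $v$, of no earlier failure in the cell. We have $\chi_\xi=1+O(n\delta)$ and $\partial_u\chi_\xi=O(n\delta)$. The sum in (17) is thus $1+o(1)$, and the logarithmic derivative of (17) is

$$\alpha+h'Z_i+\sum_{\xi\ge1}\alpha_\xi(\Pi_\xi-1)+o(1)=h'Z_i+\phi(t,v)+o(1).$$

Failures at which some stratum is too small have bounded scores by the same calculation, and their expected number is $o(n)$.

The expected fraction of cells with a nonzero label is $O(n^{-1/4})$. So, by Lemma A.3, the probability that a subject is at risk in stratum $l$ at time $t$ is $y_l(t)+o(1)$. By (17), failures in stratum $l$ with values $v$ then have expected intensity

$$n\{y_l(t)e^{\theta'Z_i}+o(1)\}\,dv\,d\Lambda(t).$$

By symmetry we may average over the $m_l$ possible positions of the case. The total information is therefore $n\{Q_{\rm PL}(h,\phi)+o(1)\}$. Apply Lemma 4.2, and let $u_0\to\infty$ and $\epsilon\to0$. $\square$

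### 4.4. Comparison of the designs

**Proof of Corollary 2.1.** Here $r=1$, $h=1$, $\bar g=\mathsf Ez+\alpha$ and $g-\bar g=z-\mathsf Ez+\beta$. Minimizing separately over $\alpha$ and $\beta$ in Lemma 4.1(a) gives

$$\frac1{V(\pi,\kappa)}=\int(\mathsf Ez-\bar z)^2d\nu+\int\frac{\sigma^2\pi\kappa}{\pi+\kappa}\,d\nu.$$

This is concave in $(\pi,\kappa)$, and the cost constraint can be met strictly, so Lagrange duality applies. For $\gamma>0$,

$$\sup_{0<\pi\le1,\ \kappa>0}\Big\{\frac{\sigma^2\pi\kappa}{\pi+\kappa}-\gamma(\pi+\kappa)\Big\}=\sigma(\sigma-2\sqrt\gamma)_+.$$

The supremum is attained at $\pi=1$, $\kappa=\sigma/\sqrt\gamma-1$ when $\sigma>2\sqrt\gamma$, and is approached as $\pi,\kappa\to0$ otherwise. This yields (7). $\square$

**Proof of Corollary 2.2.** The allocation $(1,(m-1)M)$ has cost $mF$, which gives the first inequality. Let $\zeta$ be its minimizer in Lemma 4.1(a), with value $Q>0$. Since $c=0$ and there are no auxiliary variables, (14) gives $\mathsf E(rg)=0$ and $(m-1)M\beta=-rg$.

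Put $\phi=\alpha+\sum_j\beta(t,Z_j)$. Then $h'Z_i+\phi=g_i+\sum_{j\ne i}\beta_j$, and expanding the square in (16) shows that $Q_{\rm PL}(h,\phi)=Q$. As $\ell'h=1$, it follows that

$$Q\ge h'Ih\ge1/(\ell'I^{-1}\ell)=1/V_{\rm PL}.$$

Equality would force $h'\bar Z+\phi=0$ almost everywhere, that is,

$$0=\sum_ir_i\Big(g_i+\sum_{j\ne i}\beta_j\Big)=\frac1{(m-1)M}\sum_{i\ne j}(M-r_i)\,r_jg_j.$$

Both $M-r$ and $rg$ are centered, so the last sum has second moment at least

$$m(m-1)\,\mathsf E[(M-r)^2]\,\mathsf E[(rg)^2].$$

By nondegeneracy we would have $g=0$, hence $\beta=0$ and $Q=0$, a contradiction.

Minimizing $Q$ over $\beta$, with $\kappa=(m-1)M$, gives

$$\frac1{V(1,\kappa)}=\min_{\ell'h=1,\ \alpha}\int\frac{r\kappa}{r+\kappa}(h'z+\alpha)^2\,d\nu.$$

Here the constraint $\mathsf E\beta=0$ holds automatically at the optimal $\alpha$. The integral is the quadratic form of the matrix in [7, equation (3.5)].

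In the binary example $M=e^{\theta/2}$, and direct evaluation gives

$$\frac1{V(1,M)}=\frac{Fe^{\theta/2}}{2(1+e^{\theta/2})^2},\qquad I=\frac{Fe^\theta}{(1+e^\theta)(1+e^{\theta/2})^2}.$$

Their ratio is $\cosh(\theta/2)$. $\square$

## Appendix

The first two sections give the limit theorems, in the uniform form needed above. The last two supply the constructions used in Section 4.

### A.1. Sums over failures

Call $t$ *good* if $\bar Y(t)\ge ny(t)/2$ and, when strata are used, the corresponding inequality holds in each stratum. Suppose $y$ and the $y_l$ are bounded away from zero. By Hoeffding's inequality, each $t$ is good except with exponentially small probability. The expected Lebesgue measure of the other times, and the expected number of failures at them, are then exponentially small. We may therefore set any summand $G$ equal to zero at those times without affecting the limits.

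**Lemma A.1.** *Let $P_n\in\mathcal P_K$, and suppose the vectors $G$ have uniformly bounded conditional fourth moments. Then*

$$\mathcal M_n=n^{-1/2}\Big(\sum G-n\int\langle G\rangle_t\,d\Lambda\Big)=O_P(1).$$

*If also $\int\langle GG'\rangle_t\,d\Lambda-\Omega_n\to0$ in probability for bounded deterministic matrices $\Omega_n$, then $n^{-1}\sum GG'-\Omega_n\to0$ in probability, and the bounded Lipschitz distance between the law of $\mathcal M_n$ and $N(0,\Omega_n)$ tends to zero.*

**Proof.** The compensator is continuous, so $\mathcal M_n$ is the terminal value of a martingale with predictable variation $\int\langle GG'\rangle_t\,d\Lambda$, which is bounded. This proves the first claim, and the same argument applied to $GG'$ proves the second. The fourth powers of the jumps have total expectation $O(1/n)$, which gives the Lindeberg condition. Apply Rebolledo's theorem [1, Theorem II.5.1] along subsequences on which $\Omega_n$ converges. $\square$

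### A.2. The partial likelihood estimators

For a fixed law the following result is contained in [10] and [6]. We need it along sequences.

**Lemma A.2.** *Let $P_n\in\mathcal P_K$, with the $y_l$ uniformly bounded away from zero. In bounded Lipschitz distance, $\sqrt n(\hat\theta-\theta)$ is asymptotically $N(0,I(P_n)^{-1})$, and $\sqrt n(\hat\psi_{\rm PL}-\psi)$ is asymptotically $N(0,V_{\rm PL}(P_n))$. The normalized observed information is consistent for $I(P_n)$. In particular, the upper bound of Theorem 2.2 holds.*

**Proof.** We have

$$\sum_jp_j(h'Z_j-h'\bar Z)^2=\sum_{j<j'}p_jp_{j'}(h'Z_j-h'Z_{j'})^2.$$

Since $S$ and the $p_j$ are bounded below and every stratum is represented, $I$ dominates a fixed positive multiple of $\Sigma$.

Let $\bar Y_l$ be the number at risk in stratum $l$, so that $w_j=\bar Y_l/m_l$ for $j$ in that stratum. At a good time, case $i$ and sampled set $\mathcal R\ni i$ occur with intensity

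$$\lambda(t)\,w_ir_i\Big/\prod_l\binom{\bar Y_l}{m_l}.$$

Put $S_{\mathcal R}=\sum_{j\in\mathcal R}w_jr_j$, $Z_{\mathcal R}=\sum_{j\in\mathcal R}w_jr_jZ_j/S_{\mathcal R}$, and

$$G=(Z_i-Z_{\mathcal R},\ nc(t)/S_{\mathcal R}).$$

Summing over $i\in\mathcal R$ shows that $\langle G\rangle_t=(0,c(t))$ and that $\langle GG'\rangle_t$ is block diagonal. Given the strata of those at risk, each block is a multisample $U$-statistic with a bounded kernel. Uniformly in $t$, the blocks are within $o(1)$ in $L^1$ of

$$E_t\Big[S\sum_jp_j(Z_j-\bar Z)^{\otimes2}\Big]\qquad\text{and}\qquad c^2E_t[1/S].$$

Lemma A.1 therefore gives joint asymptotic normality of the score of (1) and of $\sum c/S_{\mathcal R}-\int c\,d\Lambda$, with independent components.

In the same way, the negative Hessian of the log partial likelihood at $\theta$, divided by $n$, is $I+o_P(1)$, and the gradient of $\sum c/S_{\mathcal R}$ is $-B+o_P(1)$. The log partial likelihood is concave with third derivatives $O(n)$. As in [2], it follows that

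$$\hat\theta-\theta=I^{-1}n^{-1}\sum(Z_i-Z_{\mathcal R})+o_P(n^{-1/2}).$$

Taylor's formula then gives

$$\hat\psi_{\rm PL}-\psi=(\ell-B)'(\hat\theta-\theta)+\Big(\sum c/S_{\mathcal R}-\int c\,d\Lambda\Big)+o_P(n^{-1/2}),$$

and the asymptotic variance is (6). Finally, $V_{\rm PL}$ is continuous in the sense of (3). $\square$

### A.3. The phase one law

**Lemma A.3.** *Let $\Gamma_t=\int_0^tY^\circ(s)\lambda(s)M(s,A(s))\,ds$. There is a probability law $\mathsf Q$ for $X$ such that, for every $t$ and every bounded measurable $\varphi$,*

$$E_{\mathsf Q}[\varphi(A(t))Y^\circ(t)e^{-\Gamma_t}]=\int\varphi(a)\,\mu_t(da,dz).$$

**Proof.** Put $\mathcal E_t=1\{T>t\}e^{\Gamma_t}$. Conditioning on $(X,Z)$ and differentiating in time, we find under $P_0$ that

$$E[\varphi(A(t))(\mathcal E_\tau-\mathcal E_t)]=\int_t^\tau E\big[\varphi(A(t))e^{\Gamma_s}Y(s)\{M(s,A(s))-e^{\theta'Z(s)}\}\big]\,d\Lambda(s).$$

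For $s\ge t$, the factor $\varphi(A(t))e^{\Gamma_s}$ is a function of $A(s)$. The integrand therefore vanishes by the definition of $M$.

It follows that $\mathsf Q(\cdot)=E[\mathcal E_\tau;X\in\cdot\,]$ is a probability law. Applying the identity to $\varphi(A(t))Y^\circ(t)e^{-\Gamma_t}$, itself a bounded function of $A(t)$, proves the claim. $\square$

### A.4. Products of densities

**Lemma A.4.** *Fix $\varepsilon'>0$. Consider the products $\prod_j\varrho(l_j,v_j)$, where each $\varrho(l,\cdot)$ is a probability density on $[0,1]$ uniformly within $\varepsilon'$ of one. Their linear combinations, with dyadic step functions of $t$ as coefficients, are dense among the symmetric functions in $L^2([0,\tau]\times[0,1]^m)$.*

**Proof.** Dyadic step functions are dense in $L^2[0,\tau]$. So it suffices to show that a symmetric $\phi\in L^2([0,1]^m)$ orthogonal to all the products is zero.

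For bounded $f(l,v)$ and small $s$, the functions $1+sf(l,\cdot)$, once normalized, are admissible densities. Thus the polynomial

$$s\mapsto\int\phi\prod_j\{1+sf(l_j,v_j)\}\,dv$$

vanishes near zero, and so does its leading coefficient $\int\phi\prod_jf(l_j,v_j)\,dv$.

Now take $f(l,\cdot)=\sum_{j:l_j=l}s_jf_j$, with the $f_j$ bounded, and extract the coefficient of $s_1\cdots s_m$. By symmetry it equals

$$\prod_lm_l!\int\phi\prod_jf_j(v_j)\,dv.$$

This vanishes for all bounded $f_1,\dots,f_m$, and hence $\phi=0$. $\square$

## References

[1] Andersen, P.K., Borgan, Ø., Gill, R.D. and Keiding, N. (1993). *Statistical Models Based on Counting Processes.* New York: Springer.

[2] Andersen, P.K. and Gill, R.D. (1982). Cox's regression model for counting processes: A large sample study. *Ann. Statist.* **10** 1100–1120.

[3] Armstrong, T.B. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726.

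[4] Aubin, J.-P. and Ekeland, I. (1984). *Applied Nonlinear Analysis.* New York: Wiley.

[5] Begun, J.M., Hall, W.J., Huang, W.-M. and Wellner, J.A. (1983). Information and asymptotic efficiency in parametric-nonparametric models. *Ann. Statist.* **11** 432–452.

[6] Borgan, Ø., Goldstein, L. and Langholz, B. (1995). Methods for the analysis of sampled cohort data in the Cox proportional hazards model. *Ann. Statist.* **23** 1749–1778.

[7] Chen, K. (2004). Statistical estimation in the proportional hazards model with risk set sampling. *Ann. Statist.* **32** 1513–1532.

[8] Cox, D.R. (1972). Regression models and life-tables. *J. Roy. Statist. Soc. Ser. B* **34** 187–220.

[9] Gill, R.D. and Levit, B.Y. (1995). Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli* **1** 59–79.

[10] Goldstein, L. and Langholz, B. (1992). Asymptotic theory for nested case-control sampling in the Cox regression model. *Ann. Statist.* **20** 1903–1928.

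[11] Goldstein, L. and Zhang, H. (2009). Efficiency of the maximum partial likelihood estimator for nested case control sampling. *Bernoulli* **15** 569–597.

[12] Greenwood, P.E. and Wefelmeyer, W. (1990). Efficiency of estimators for partially specified filtered models. *Stochastic Process. Appl.* **36** 353–370.

[13] Langholz, B. and Borgan, Ø. (1995). Counter-matching: A stratified nested case-control sampling method. *Biometrika* **82** 69–79.

[14] Lindsay, B.G. (1983). Efficiency of the conditional score in a mixture setting. *Ann. Statist.* **11** 486–497.

[15] Robins, J.M., Rotnitzky, A. and Zhao, L.P. (1994). Estimation of regression coefficients when some regressors are not always observed. *J. Amer. Statist. Assoc.* **89** 846–866.

[16] Stoyan, D. and Grabarnik, P. (1991). Second-order characteristics for stochastic structures connected with Gibbs point processes. *Math. Nachr.* **151** 95–100.

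[17] Tao, R., Zeng, D. and Lin, D.-Y. (2020). Optimal designs of two-phase studies. *J. Amer. Statist. Assoc.* **115** 1946–1959.

[18] Thomas, D.C. (1977). Addendum to "Methods of cohort analysis: Appraisal by application to asbestos mining" by F.D.K. Liddell, J.C. McDonald and D.C. Thomas. *J. Roy. Statist. Soc. Ser. A* **140** 483–485.
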